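\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rd}{\operatorname{rd}}
\newcommand{\lab}{\operatorname{lab}}
\newcommand{\Carve}{\textnormal{\textsc{Carve}}}
\newcommand{\Solve}{\textnormal{\textsc{Solve}}}
\newcommand{\Refine}{\textnormal{\textsc{Refine}}}
\newcommand{\calS}{\mathcal S}
\newcommand{\calV}{\mathcal V}
\setlist[enumerate]{leftmargin=*,itemsep=3pt,topsep=5pt}
\title{Negative-Weight Shortest Paths in $\OO(n^2(\log\log n)^4)$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
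\begin{abstract}
Single-source shortest paths in an $n$-vertex directed graph with polynomially bounded, possibly negative integer weights can be computed deterministically in time
\[
 \OO(n^2(\log\log n)^4).
\]
On dense graphs this is within a factor $(\log\log n)^4$ of the time needed to read the input. The best previous bounds, randomized or deterministic, exceed that time by a factor of more than $\log^2 n$. The same bound holds for finding a minimum mean cycle.
\end{abstract}

\section{Introduction}

How much more do shortest paths cost when weights may be negative? For nonnegative weights, Dijkstra's algorithm~\cite{Dij59} takes $\OO(n^2)$ time, which is optimal on dense graphs. For integer weights at least $-W$, Bernstein, Nanongkai, and Wulff-Nilsen~\cite{BNW22} showed that the extra cost is only polylogarithmic, and later work has reduced the exponent. After an improvement by Bringmann, Cassis, and Fischer~\cite{BCF23}, the best randomized bound is $\OO((m+n\log\log n)\log n\log\log n\log(nW))$, due to Li, Mowry, and Rao~\cite{LMR26}. Haeupler, Jiang, and Saranurak~\cite{HJS26} and Li~\cite{Li26} removed the randomization, and Duong~\cite{Duo26} brought the deterministic bound to $\OO((m+n\log\log n)\log^2 n\log(nW))$.

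Two logarithms are common to all of these bounds, at every density. There are $\log(nW)$ scaling steps, and each step is charged at least $\log n$ passes over the graph. We remove both logarithms for dense graphs with polynomially bounded weights.

Our model is the word RAM with words of $\Omega(\log(nW))$ bits, in which each weight occupies $\OO(1)$ words.

\begin{theorem}\label{thm:main}
Let $G$ be a simple directed graph with $n$ vertices, $m\ge n$ edges, and integer weights that are at least $-W$, for some $W\ge1$. One can deterministically find a negative cycle or compute shortest paths from a given source in time
\[
 \OO\!\left(m\,\log^4\!\Big(\frac{n^2\log n}{m}\Big)\cdot\frac{\log(nW)}{\log n}\right).
\]
For $W=n^{\OO(1)}$, this is $\OO(n^2(\log\log n)^4)$ for every $m$.
\end{theorem}

\begin{theorem}\label{thm:mean}
In a simple directed graph with $n$ vertices and integer weights in $[-W,W]$, a cycle of minimum mean weight can be found deterministically in $\OO(n^2(\log\log n)^4\log(nW)/\log n)$ time.
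\end{theorem}

For $W=n^{\OO(1)}$ and $m\ge n^2/\log^{\OO(1)}n$, Theorem~\ref{thm:main} gives time $\OO(m(\log\log n)^4)$. The previous bounds in this range are $\OO(m\log^3n)$ deterministically and $\OO(m\log^2n\log\log n)$ with randomization. For every $W$, the theorem improves on the randomized bound whenever $m\ge n^2/2^{\sqrt{\log n}}$. It gives no improvement when $m\le n^{2-\Omega(1)}$, and we do not know whether the remaining factor $(\log\log n)^4$ can be removed.

\subsection{Techniques}

We describe the case $m=\Theta(n^2)$ and $W=n^{\OO(1)}$. We keep the $\OO(\log n)$ scaling steps, but each one takes only $\OO(n^2(\log\log n)^4/\log n)$ time. A step thus costs less than reading the weights.

First, we reduce a step to $\OO((\log\log n)^3)$ passes over the graph. The work on small vertex sets is negligible, since a set of $n/\log^{\OO(1)}n$ vertices spans few edges. Hence $\OO(\log\log n)$ recursion levels suffice if each level shrinks the vertex sets by a constant factor. The padded decompositions of~\cite{Li26,Duo26} do not guarantee this: they may spend $\Theta(\log n)$ levels halving a diameter. We instead search for a scale at which a constant fraction of the vertices form a set $Z$ of small diameter, while at half that scale the graph falls apart. A shortest path is short between its first and last visits to $Z$, and the rest of it avoids $Z$. One merge therefore handles all scales. A ball grown from a single vertex may still need $\log n$ layers before it has a thin shell. We avoid this by letting small balls have very thick shells, which is affordable because their cost is quadratic in their size.

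Second, we make each pass sublinear. A scaling step tolerates a small constant relative error in every edge length, so a length can be described by $\OO(\log\log n)$ bits. Edges with the same description can then be bundled, as in the graph compression of Feder and Motwani~\cite{FM95}. This gives an equivalent graph with $\OO(n^2\log\log n/\log n)$ edges.

Third, the compressed graph changes in every step, and rebuilding it from the weights would cost $n^2$ each time. We use a recursion on precision in the style of the half-GCD algorithm~\cite{Sch71}. To gain $2b$ bits, we twice gain $b$ bits on lengths rounded to about $b$ significant bits. Between the two calls, table lookups apply the new potential to a whole word of rounded lengths at once.

Several ingredients are borrowed. Bounding the length of a shortest path by closing it into a cycle is from~\cite{BNW22}. Overlapping ordered covers are from~\cite{Li26,HJS26}. Our carving routine, with two interleaved searches and a thin shell around a heavy center, is adapted from the local decomposition of~\cite{Duo26}. Growth conditions that depend on the size of the ball go back to Seymour~\cite{Sey95} and are used in~\cite{LMR26,Duo26}.

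\subsection{Related work}

\paragraph{Scaling.} The scaling approach to negative weights originates with Gabow~\cite{Gab85} and Goldberg~\cite{Gol95}. For minimum mean cycles, Karp~\cite{Kar78} gave an $\OO(mn)$-time algorithm and Orlin and Ahuja~\cite{OA92} a scaling algorithm. The randomized algorithm of~\cite{BCF23} finds the minimum cycle mean in $\OO(m\log^2n\log(nW)\log\log n)$ time.

\paragraph{Dense graphs.} Table lookup has been used to speed up algorithms on dense graphs since the work of Arlazarov et al.~\cite{ADKF70}. Feder and Motwani~\cite{FM95} and Cheriyan and Mehlhorn~\cite{CM96} applied it to matching, paths, and related problems.

\paragraph{Real weights.} Following Fineman's improvement of Bellman--Ford~\cite{Fin24}, Li, Li, and Zhang~\cite{LLZ26} and Khanna and Song~\cite{KS26} obtained $n^{2+o(1)}$ time for real weights. Hair, Li, Li, and Zhang~\cite{HLLZ26} then obtained $m^{1+o(1)}$ time. Our algorithm needs integer weights.

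\subsection{Organization}
Section~\ref{sec:prelim} sets up scaling, rounding, and the cost measure. Section~\ref{sec:pack} shows how to update and search rounded lengths in packed form. Section~\ref{sec:merge} merges potentials along a schedule, Section~\ref{sec:decomp} builds the schedule, and Section~\ref{sec:sssp} proves the two theorems.

\section{Framework and preliminaries}\label{sec:prelim}

\subsection{Overview}

We treat both problems as estimating the minimum cycle mean of nonnegative lengths. A call at level $j$ determines about $2^j$ bits of this value using two calls at level $j-1$. It sees its lengths only in rounded and packed form. A call at level $0$ performs a constant number of scaling steps.

Each scaling step is a recursion on vertex sets. A set is covered by smaller children, the children are solved, and their potentials are merged by repeated Dijkstra computations. The recursion stops at sets so small that an existing algorithm can solve them at negligible cost.

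\subsection{Graphs and potentials}

Logarithms are binary. Cycles are simple, while walks may repeat vertices and edges. We write $G[X]$ for an induced subgraph. For edge weights $f$ and a potential $\phi\colon V\to\mathbb R$, let $f_\phi(u,v)=f(u,v)+\phi(u)-\phi(v)$. We call $\phi$ \emph{valid} for $f$ if $f_\phi\ge0$. Given a valid potential, Dijkstra's algorithm computes $f$-distances, and we implement it with Fibonacci heaps~\cite{FT87}. A potential is valid for $G$ exactly when its negation is valid for the reverse of $G$. From a closed walk of negative weight, we can extract a negative cycle in linear time by erasing cycles.

Small instances are passed to the following algorithm.

\begin{lemma}[{Duong~\cite[Theorem 1.1]{Duo26}}]\label{lem:duong}
For a directed graph with $n$ vertices, $m$ edges, and integer weights at least $-W$, where $W\ge1$, a negative cycle or the distances from a given source can be found deterministically in $\OO((m+n\log\log n)\log^2n\log(nW))$ time.
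\end{lemma}

\subsection{Scaling and rounding}

\begin{definition}[Estimate]
Let $\ell\colon E\to\mathbb R_{\ge0}$. An \emph{$\varepsilon$-estimate} for $\ell$ consists of a number $x\le1$ and a potential $\phi$ with $\ell_\phi\ge x-\varepsilon$. If $x<1$, it also includes a cycle of mean length at most $x$.
\end{definition}

Note that $x\ge0$, and that $(x,\phi)=(1,0)$ is always a $1$-estimate.

\begin{lemma}[Composition]\label{lem:compose}
If $(x_1,\phi_1)$ is an $\varepsilon$-estimate for $\ell$, then the \emph{residual lengths}
\[
 \ell'=(\ell_{\phi_1}-x_1+\varepsilon)/\varepsilon
\]
are nonnegative. If $(x_2,\phi_2)$ is an $\varepsilon'$-estimate for $\ell'$, then $(x,\phi)=(x_1-\varepsilon+\varepsilon x_2,\ \phi_1+\varepsilon\phi_2)$ is an $\varepsilon\varepsilon'$-estimate for $\ell$.
\end{lemma}
\begin{proof}
Nonnegativity holds by definition. We have $x\le x_1\le1$ and $\ell_\phi=\varepsilon\ell'_{\phi_2}+x_1-\varepsilon\ge x-\varepsilon\varepsilon'$. Potentials do not change cycle means. So if $x_2<1$, the cycle of the second estimate has mean $\ell$-length at most $x$. If $x_2=1$, then $x=x_1$ and we keep the cycle of the first estimate, if it has one.
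\end{proof}

For each level $j\ge0$, set
\begin{equation}\label{eq:levels}
 \varepsilon_j=2^{-2^j-2},\qquad \gamma_j=\varepsilon_j/4.
\end{equation}
Then $\gamma_0=1/32$, and $\gamma_j=\varepsilon_{j-1}^2$ for $j\ge1$. Let $\bar n=2^{\lceil\log n\rceil}$. The set $\calV_j$ of \emph{level-$j$ values} consists of the multiples of $\gamma_j$ in $(0,1]$ and, for each integer $0\le i<\log\bar n$, the multiples of $2^i\gamma_j$ in $(2^i,2^{i+1}]$. Thus $|\calV_j|\le(\log n+2)/\gamma_j$.

For real $y$, let $\rd_j(y)$ be the least element of $\calV_j$ that is at least $\min\{y,\bar n\}$. This function is nondecreasing. For $y\ge0$ we have $\rd_j(y)\le y+\gamma_j\max\{1,y\}$, and hence
\begin{equation}\label{eq:round}
 (1-\gamma_j)\rd_j(y)\le y+\gamma_j.
\end{equation}

\begin{lemma}[Rounding]\label{lem:round}
Let $\ell\ge0$, and let $(x,\psi)$ be a $\gamma_j$-estimate for $\tilde\ell=\rd_j\circ\,\ell$. Let $\phi$ be $(1-\gamma_j)\psi$ rounded down to multiples of $\gamma_j$. Then $(x,\phi)$, with the same cycle, is an $\varepsilon_j$-estimate for $\ell$.
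\end{lemma}
\begin{proof}
Write $\gamma=\gamma_j$. For an edge $e=(u,v)$, inequality \eqref{eq:round} gives
\[
 \ell_\phi(e)\ge\ell(e)+(1-\gamma)(\psi(u)-\psi(v))-\gamma
 \ge(1-\gamma)\tilde\ell_\psi(e)-2\gamma
 \ge(1-\gamma)(x-\gamma)-2\gamma\ge x-4\gamma.
\]
If $x<1$, the cycle has total $\tilde\ell$-length less than $n$. Each of its edges then has $\tilde\ell(e)<\bar n$, so $\ell(e)\le\tilde\ell(e)$.
\end{proof}

A \emph{scaling step} receives lengths $\ell\colon E\to\calV_0$ and a threshold $\theta\in\{1/64,2/64,\ldots,1\}$. Put
\[
 g=\ell-\theta,\qquad c=\ell-\theta+1/64,
\]
so that $-1\le g\le c\le\ell$. The step must return a negative $g$-cycle or a valid potential for $c$. A walk $P$ with $h$ edges has $h=64(c(P)-g(P))$ and $\ell(P)\le c(P)+63h/64$. Therefore
\begin{equation}\label{eq:walk}
 63\,g(P)\le64\,c(P)-\ell(P).
\end{equation}
Within a scaling step, the words \emph{length}, \emph{distance}, and \emph{ball} refer to $\ell$.

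\subsection{Parameters and accounting}\label{sec:param}

Until the proofs of the main theorems, $G$ is simple, all its in-degrees and out-degrees are at most $\Delta\le n$, and
\begin{equation}\label{eq:lambda}
 \lambda=\lceil\log(n\log n/\Delta)\rceil\le2(\log n)^{3/4}.
\end{equation}
We assume that $n$ is sufficiently large. Note that $\lambda\ge\log\log n$ and $\Delta=n^{1-o(1)}$.

Levels range over $0\le j\le J$, where $J=\lfloor\log((\log n)/200)\rfloor$. Let $t_j$ be the largest power of two with
\[
 t_j(2^j+3\lambda)\le(\log n)/100.
\]
Then $t_j\ge1$, $t_j=\Theta(\log n/(2^j+\lambda))$, and $t_{j+1}$ divides $t_j$. Set
\[
 \Lambda=n^{1/100},\qquad
 D=\lceil\Delta/t_0\rceil+\lceil n/2^\lambda\rceil=\Theta(\Delta\lambda/\log n),\qquad
 k=\lfloor D/\log^3n\rfloor.
\]
Here $D$ bounds the in-degree of a vertex after compression, and $k$ is the size at which the recursion stops. Both are $n^{1-o(1)}$, so
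\begin{equation}\label{eq:slack}
 \sqrt n\,\Lambda\log n\le D,\qquad n\Lambda\log n\le kD.
\end{equation}
We also have $\log(n/k)=\OO(\lambda)$. The \emph{cost} of a vertex set $Y$ is
\[
 \omega(Y)=|Y|\cdot\min\{D,\ |Y|\log^3n+\Lambda\log n\}.
\]
It is monotone in $Y$ and lies between $|Y|\Lambda\log n$ and $|Y|D$. It equals $|Y|D$ if $|Y|>k$, and it is at least $|Y|^2\log^3n$ if $|Y|\le k$.

\section{Packed lengths}\label{sec:pack}

Divide the vertices into \emph{blocks} of $2^\lambda$ consecutive vertices, of which the last may be shorter. There are $\OO(\Delta/\log n)$ blocks. For each vertex $v$ and each block, list the edges that enter $v$ from the block in order of their tails. Cut this list into groups of $t_j$ edges, again allowing a shorter last group. These groups are the \emph{level-$j$ in-chunks} of $v$. \emph{Out-chunks} are the in-chunks of the reverse graph.

A vertex has $\OO(\Delta/t_j)$ chunks at level $j$, and at most $D$ of each kind at level $0$. Each level-$j$ chunk is a concatenation of level-$(j+1)$ chunks. The chunks do not depend on the lengths, and we compute them once, for all levels, in $\OO(n\Delta\lambda)$ time.

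Given lengths in $\calV_j$, the \emph{pattern} of an in-chunk has one slot for each edge. The slot stores the position of the tail in its block and the index of the length in $\calV_j$. It needs at most $2^j+3\lambda$ bits, including one bit that marks unused slots. A pattern therefore fits in a word, and there are at most $\Lambda$ possible patterns. The \emph{level-$j$ packing} of the lengths lists the patterns of all in-chunks and out-chunks.

\begin{theorem}[Repacking]\label{thm:repack}
Let $j<J$. Suppose we are given the level-$(j+1)$ packing of $\tilde\ell$, a potential $\phi$, and numbers $a$ and $b>0$, where all numbers are dyadic with $\OO(\log n)$ bits. The level-$j$ packing of
\[
 e\longmapsto\rd_j\big(b\,(\tilde\ell_\phi(e)+a)\big)
\]
can be computed in $\OO(n\Delta(2^j+\lambda)/\log n)$ time.
\end{theorem}

\subsection{Changing the potential}

The new value of an edge may depend on all bits of $\phi$, because a large length can cancel against a large potential difference. For a fixed block, however, only a few classes of heads need to be distinguished.

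\begin{proof}[Proof of Theorem~\ref{thm:repack}]
We treat in-chunks; out-chunks are symmetric. Sort the vertices by $\phi$, and fix a block. For each $u$ in the block and each $y\in\calV_{j+1}$, the function
\[
 F_{u,y}(v)=\rd_j\big(b\,(y+\phi(u)-\phi(v)+a)\big)
\]
is monotone along the sorted order. It changes value fewer than $|\calV_j|\le\Lambda$ times, and binary search locates the changes. There are at most $2^\lambda|\calV_{j+1}|\le\Lambda$ such functions. Together they divide the sorted order into at most $\Lambda^2$ intervals, on each of which all the functions are constant. In $\OO(n)$ time, label every vertex with its interval.

The new slots of a level-$(j+1)$ in-chunk from this block are determined by its old pattern and the interval of its head. Tabulate them for all $\Lambda^3$ combinations, using one representative head from each interval. The searches and the table take $\Lambda^3\log^{\OO(1)}n=\OO(n)$ time. Each level-$(j+1)$ chunk is now translated by one lookup, and shifts concatenate the results into level-$j$ patterns.

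Summing over the blocks, the preparation takes $\OO(n\Delta/\log n)$ time. The lookups take $\OO(n\Delta/t_{j+1})$ time.
\end{proof}

\subsection{Compressed graph}

Fix the level-$0$ packing of a scaling step. For each pair of a block and a pattern that occurs among the in-chunks, create a \emph{bundle node} $z$. For each tail $u$ listed in the pattern, add an edge $u\to z$ with the listed length. For each in-chunk of a vertex $v$ with this block and pattern, add an edge $z\to v$ of length zero.

Edges $(u,v)$ of $G$ correspond bijectively to paths $u\to z\to v$, and lengths are preserved. To represent $c$, we shift the weights of the edges $u\to z$. A vertex of $G$ has at most $\Lambda$ outgoing and $D$ incoming edges in this \emph{compressed graph}, and there are at most $n\Lambda$ bundle nodes. The construction takes $\OO(nD)$ time. The out-chunks give a compressed graph for the reverse of $G$, so the next lemma applies in both orientations.

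\begin{lemma}[Packed searches]\label{lem:search}
The following operations are available.
\begin{enumerate}[label=(\roman*)]
\item The edges of $G[Y]$ and their lengths can be listed in $\OO(|Y|^2\log n)$ time.
\item Let $f\in\{c,\ell\}$. Given a valid $f$-potential on $G[Y]$ and labels $\lab\colon Y\to\mathbb R\cup\{\infty\}$, the values $\min_{u\in Y}(\lab(u)+\dist^f_{G[Y]}(u,v))$ for all $v\in Y$ can be computed in $\OO(\omega(Y))$ time, together with a forest of paths attaining them.
\item Let $|X|>k$. In $\OO(|X|D)$ total time, we can maintain a set $U$, initially $X$, under vertex deletions so that the following holds. For any $s\in U$, the balls $\{v:\dist_{G[U]}(s,v)\le r\}$ can be enumerated for increasing $r$, and the time spent until a ball $B$ is complete is $\OO(\omega(B))$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), look up each ordered pair by binary search in the sorted list of edges entering its head. The position in this list identifies a chunk and a slot.

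For (ii), if $|Y|\le k$, use (i) and run Dijkstra's algorithm on the explicit graph. Otherwise, restrict the compressed graph to $Y$ and the bundle nodes with an incoming edge from $Y$. Extend the potential $\pi$ by
\[
 \pi(z)=\min_{u\in Y,\ u\to z}(\pi(u)+f(u,z)).
\]
Edges into $z$ have nonnegative reduced weight by definition. So does an edge $z\to v$, because $\pi$ is valid on the edge $(u,v)$ for the minimizing $u$. Dijkstra's algorithm takes $\OO(|Y|D+n\Lambda\log n)$ time, which is $\OO(|Y|D)$ by \eqref{eq:slack}.

For (iii), each bundle node keeps a doubly linked list of its heads in $U$. Deleting a vertex takes $\OO(D)$ time. Run Dijkstra's algorithm from $s$ in the compressed graph, extracting only nodes whose key is at most $r$. At most $|B|\Lambda$ edges leave the vertices of $B$, so these edges and all heap extractions take $\OO(|B|\Lambda\log n)$ time.

Edges leaving bundle nodes have length zero, so every scanned edge $z\to v$ has $v\in B$. It represents an in-chunk of $v$ with a tail in $B$. Different in-chunks of $v$ have disjoint sets of tails, so at most $\min\{|B|,D\}$ edges into $v$ are scanned. The total time is $\OO(\omega(B))$. Undoing a search takes time proportional to the work it performed.
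\end{proof}

\section{Scheduled merge}\label{sec:merge}

We now combine valid $c$-potentials on subsets of $X$ into one on $X$. The subsets are visited in a prescribed order, and each may be entered only through a designated part.

A \emph{stage} is a pair $(A,Y)$ with $A\subseteq Y\subseteq X$. A \emph{schedule} $\calS$ is a sequence of stages, and its sets $Y$ are its \emph{children}. Its cost is
\[
 \omega(\calS)=\sum_{(A,Y)\in\calS}(|A|D+\omega(Y)).
\]
Deleting some edges from a walk cuts it into consecutive parts, each with at least one vertex. The schedule \emph{traces} a walk in $G[X]$ if the walk can be cut so that its parts can be assigned, in order, to a subsequence of the stages. The part assigned to $(A,Y)$ must start in $A$ and stay in $Y$.

\begin{theorem}[Scheduled merge]\label{thm:merge}
Let $|X|>k$ and $\delta>0$. Let $\calS$ trace every walk in $G[X]$ of length at most $\delta$, and let a valid $c$-potential be given for each child. Suppose that one of the following holds:
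\begin{enumerate}[label=(\alph*)]
\item $\delta\ge64n$, in which case we put $d=0$;
\item we are given $d$ and a set $Z\subseteq X$ such that $\dist_{G[X]}(u,v)\le d$ for all $u,v\in Z$, and $\calS$ contains the stage $(X\setminus Z,X\setminus Z)$.
\end{enumerate}
Then a valid $c$-potential on $G[X]$ or a negative $g$-cycle can be found in $\OO((1+d/\delta)\,\omega(\calS))$ time.
\end{theorem}

In case (b), nothing is assumed about distances outside $Z$.

\subsection{Executing a schedule}

Every vertex of $X$ has a label, initially zero. To execute a stage $(A,Y)$, first relax all edges of $G[X]$ that enter $A$, using the weights $c$ and the labels from the start of the stage. Then update the labels on $Y$ by Lemma~\ref{lem:search}(ii) with $f=c$.

\begin{lemma}\label{lem:execute}
A schedule $\calS$ on $X$, where $|X|>k$, can be executed in $\OO(|X|D+\omega(\calS))$ time. Afterwards, $\lab(v)\le c(P)$ for every traced walk $P$ ending at $v$. Moreover, $\lab(v)$ is the $c$-weight of a walk in $G[X]$ ending at $v$, which can be listed within the same time bound.
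\end{lemma}
\begin{proof}
Each bundle node $z$ stores $\min_{u\in X,\,u\to z}(\lab(u)+c(u,z))$. These values are initialized in $\OO(n\Lambda)=\OO(|X|D)$ time. Relaxing all edges into one vertex then takes $\OO(D)$ time. A stage can only lower labels, and only in $Y$, so the stored values are updated in $\OO(|Y|\Lambda)$ time at its end. The stage thus takes $\OO(|A|D+\omega(Y))$ time.

With each new label, keep a record of the last edge of its walk and a pointer to the earlier record that it extends. Following these pointers lists the walk and visits each record at most once.

Let $P$ be traced. We show by induction that, after the stage assigned to a part of $P$, the label of the last vertex of this part is at most the $c$-weight of $P$ up to that point. For the first part, the starting vertex has label at most zero. For a later part, the deleted edge preceding it enters $A$ and is relaxed at the start of the stage. In both cases the part lies in $G[Y]$, so the second half of the stage accounts for it.
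\end{proof}

\subsection{Walks through the center}

\begin{proof}[Proof of Theorem~\ref{thm:merge}]
In case (a), call a walk \emph{regular} if its length is at most $\delta$. In case (b), the \emph{middle} of a walk that meets $Z$ is its portion from the first to the last visit to $Z$. Call the walk regular if it avoids $Z$ or its middle has length at most $127d$.

Execute $\lfloor127d/\delta\rfloor+3$ consecutive copies of $\calS$. This traces every regular walk. The claim is immediate in case (a). In case (b), cut the middle greedily into parts of length at most $\delta$. Each part other than the last, together with the deleted edge after it, has length greater than $\delta$. So there are at most $\lfloor127d/\delta\rfloor+1$ parts, and one copy of $\calS$ traces each. The portions before and after the middle lie in $X\setminus Z$ and need one copy each.

Next, try to relax all edges of $G[X]$ once more, in $\OO(|X|D)$ time. Every one-vertex walk is traced, so the sets $A$ cover $X$ and $|X|D\le\omega(\calS)$. If no label can be lowered, the labels are a valid $c$-potential. Otherwise Lemma~\ref{lem:execute} gives a walk $P$, ending at some vertex $v$, such that
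\begin{equation}\label{eq:beats}
 c(P)<c(P')\qquad\text{for every regular walk $P'$ ending at $v$.}
\end{equation}
In particular, $P$ is not regular and $c(P)<0$.

In case (a) we have $\ell(P)>64n$, so \eqref{eq:walk} gives $g(P)<-n$. A simple path has $g$-weight greater than $-n$. Erasing cycles from $P$ therefore exposes a negative $g$-cycle.

In case (b), let $Q$ be the middle of $P$, running from $u$ to $u'$. Then $\ell(Q)>127d$. Replacing $Q$ by a $u$-to-$u'$ path $Q'$ of length at most $d$ in $G[X]$ gives a regular walk. By \eqref{eq:beats}, $c(Q)<c(Q')\le\ell(Q')\le d$. Now \eqref{eq:walk} gives $63g(Q)<64d-127d$, that is, $g(Q)<-d$. Lemma~\ref{lem:search}(ii) finds a path from $u'$ back to $u$ of length at most $d$, and its $g$-weight is also at most $d$. This path closes $Q$ into a closed walk of negative $g$-weight, from which we extract a cycle.
\end{proof}

\section{Padded decomposition}\label{sec:decomp}

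We next construct a schedule whose children are all smaller than their parent. Call a vertex set \emph{large} if it has more than $k$ vertices.

\begin{theorem}[Padded decomposition]\label{thm:decomp}
For every large $X$, in $\OO(\lambda|X|D)$ time we can construct a schedule $\calS$ for $G[X]$ or its reverse with the following properties:
\begin{enumerate}[label=(\roman*)]
\item it satisfies the tracing hypothesis of Theorem~\ref{thm:merge} and one of (a) and (b), with $d/\delta=\OO(\lambda^2)$;
\item $\omega(\calS)=\OO(|X|D)$;
\item each large child has at most $3|X|/4$ vertices, and the distinct large children have at most $(1+3/\lambda)|X|$ vertices in total.
\end{enumerate}
\end{theorem}

\subsection{Ball carving}

Set $N=\lceil\log\log n\rceil+\lambda\lceil\log(2n/k)\rceil$, so that $\lambda\le N=\OO(\lambda^2)$. For $s\in X$, let $B^+(s,r)$ and $B^-(s,r)$ be the sets of vertices within distance $r$ from $s$ and to $s$, respectively, in $G[X]$.

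Call a pair of sets $A\subseteq B$ \emph{thin} if $|B|\le(1+1/\lambda)|A|$ and $|B|\le3|X|/4$. Call it \emph{tiny} if $|B|^2\le k|A|$, which implies $|B|\le k$. For both kinds,
\begin{equation}\label{eq:charge}
 \omega(B)=\OO(|A|D).
\end{equation}
This is clear for a thin pair. For a tiny pair, $|B|^2\log^3n\le|A|D$, and $|B|\Lambda\log n\le\sqrt n\,|A|\Lambda\log n\le|A|D$ by \eqref{eq:slack}.

\begin{lemma}[Carving]\label{lem:carve}
Given a large set $X$ and $\delta>0$, the procedure $\Carve(X,\delta)$ takes $\OO(|X|D)$ time and returns one of the following:
\begin{itemize}[leftmargin=*,itemsep=3pt,topsep=5pt]
\item A \emph{center} $s\in X$ with $|B^+(s,N\delta)\cap B^-(s,N\delta)|>|X|/4$.
\item A \emph{sweep}, which is a schedule for $G[X]$ or its reverse that traces every walk of length at most $\delta$. Each of its stages $(A,B)$ is thin or tiny, and the sets $A$ partition $X$.
\end{itemize}
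\end{lemma}

A \emph{search} from $s$ in a graph considers the radii $r=0,\delta,2\delta,\ldots$ in turn. Let $A$ be the outward ball of radius $r$. If $|A|>5|X|/8$, the search stops and is \emph{heavy}. Otherwise, let $B$ be the ball of radius $r+\delta$. The search \emph{accepts} $(A,B)$ if $|B|\le(1+1/\lambda)|A|$ or $|B|^2\le k|A|$, and otherwise moves to the next radius. An accepted pair is thin or tiny, since $\lambda\ge5$.

\begin{quote}\small
\textbf{Algorithm 1.} $\Carve(X,\delta)$.
\begin{enumerate}[label=\arabic*.]
\item Set $U^+=U^-=X$.
\item While both sets have more than $3|X|/4$ vertices, choose $s\in U^+\cap U^-$. Search from $s$ in $G[U^+]$ and in the reverse of $G[U^-]$, alternating single operations. A heavy search waits for the other one.
\begin{enumerate}[label=(\alph*)]
\item As soon as one search accepts a pair $(A,B)$, record the pair for that orientation, delete $A$ from the corresponding set $U^\pm$, and abandon the other search.
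\item If both searches are heavy, return the center $s$.
\end{enumerate}
\item Take the orientation whose set $U$ has at most $3|X|/4$ vertices. Let $(A_1,B_1),\ldots,(A_{q-1},B_{q-1})$ be its pairs in the order recorded, and put $A_q=B_q=U$. Return the sweep $(A_q,B_q),\ldots,(A_1,B_1)$.
\end{enumerate}
\end{quote}

\begin{proof}[Proof of Lemma~\ref{lem:carve}]
When a search rejects a radius, the next ball satisfies both $|B|>\sqrt{k|A|}$ and $|B|>(1+1/\lambda)|A|$. The first inequality says that $\log(k/|B|)<\frac12\log(k/|A|)$. After $\lceil\log\log n\rceil$ rejections, the ball therefore has more than $k/2$ vertices. By the second inequality, every $\lambda$ further rejections at least double its size. So a search rejects fewer than $N$ radii.

If both searches are heavy, each of $B^+(s,N\delta)$ and $B^-(s,N\delta)$ has more than $5|X|/8$ vertices. Their intersection then has more than $|X|/4$ vertices.

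Suppose that a sweep is returned, and work in its orientation. The sets $A_i$ partition $X$, and the pair $(A_q,B_q)$ is thin. For $i<q$, the balls $A_i$ and $B_i$ were grown in the graph induced by $U_i=A_i\cup\cdots\cup A_q$. Hence, for every $i$, a walk in $G[U_i]$ that starts in $A_i$ and has length at most $\delta$ stays in $B_i$.

Give each vertex of $A_i$ the index $i$, and let $P$ be any walk of length at most $\delta$. Cut $P$ just before each vertex whose index is smaller than all preceding indices. A part that starts in $A_i$ lies in $U_i$, and hence in $B_i$. Successive parts have decreasing $i$, so the sweep traces $P$.

By Lemma~\ref{lem:search}(iii) and \eqref{eq:charge}, a search that accepts $(A,B)$ takes $\OO(|A|D)$ time. The abandoned search has run no longer. The accepted sets $A$ are disjoint within each orientation, so these searches take $\OO(|X|D)$ time in total. A final pair of heavy searches takes $\OO(\omega(X))=\OO(|X|D)$ time. The vertices $s$ are found by a single scan of $X$, since $U^+\cap U^-$ only shrinks.
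\end{proof}

\subsection{Choosing the scale}

\begin{lemma}\label{lem:scale}
For a large set $X$, in $\OO(\lambda|X|D)$ time we can find a number $\delta$ and a sweep for $\delta$. In addition, either $\delta\ge64n$, or we find a center for $2\delta$.
\end{lemma}
\begin{proof}
Let $\delta_{\max}$ be the least power of two that is at least $64n$. If $\Carve(X,\delta_{\max})$ returns a sweep, we are done. Let $\delta_{\min}$ be the largest power of two below $1/(32N)$. All lengths are at least $1/32$, so balls of radius $N\delta_{\min}$ are single vertices. Thus $\Carve(X,\delta_{\min})$ cannot return a center.

Perform a binary search over the $\OO(\log n)$ powers of two between these values. Keep a lower endpoint at which $\Carve$ returned a sweep and an upper endpoint at which it returned a center. This does not require the outcome to be monotone in $\delta$. After $\OO(\log\log n)=\OO(\lambda)$ calls, the endpoints are $\delta$ and $2\delta$.
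\end{proof}

\subsection{Construction}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
Apply Lemma~\ref{lem:scale}, and work in the orientation of the sweep $(A_q,B_q),\ldots,(A_1,B_1)$. The definition of a center does not depend on the orientation.

If $\delta\ge64n$, output the sweep. It satisfies (a), and its cost is $\OO(|X|D)$ by \eqref{eq:charge}. Its large children come from thin pairs, which gives (iii).

Otherwise, let $s$ be the center for $2\delta$. Compute the distances from and to $s$ in $G[X]$ by Lemma~\ref{lem:search}(ii). For each sign $\sigma\in\{+,-\}$, the $\lambda$ shells
\[
 B^\sigma(s,r+\delta)\setminus B^\sigma(s,r),\qquad r=2N\delta+i\delta,\quad0\le i<\lambda,
\]
are disjoint. Choose a radius $r^\sigma$ whose shell has at most $|X|/\lambda$ vertices, and set
\[
 Z=B^+(s,r^+)\cap B^-(s,r^-),\qquad
 Z'=B^+(s,r^++\delta)\cap B^-(s,r^-+\delta).
\]
Then $|Z|>|X|/4$ and $|Z'\setminus Z|\le2|X|/\lambda$. Paths through $s$ show that all distances between vertices of $Z$ are at most $d=6N\delta$. Output the schedule
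\[
 (X\setminus Z,X\setminus Z),\quad
 (A_q\cap Z',B_q\cap Z'),\ \ldots,\ (A_1\cap Z',B_1\cap Z'),\quad
 (X\setminus Z,X\setminus Z).
\]

To prove (i), let $P$ have length at most $\delta$. If $P$ avoids $Z$, the first stage traces it. Otherwise, every vertex on its middle is within distance $\delta$ from a vertex of $Z$ and within distance $\delta$ to a vertex of $Z$. The middle therefore lies in $Z'$. The sweep traces the middle, and it still does so after its sets are intersected with $Z'$. The first and last stages trace the rest of $P$. Hypothesis (b) holds with $d/\delta=6N=\OO(\lambda^2)$.

Property (ii) follows from \eqref{eq:charge}, since the sets $A_i$ partition $X$ and $\omega$ is monotone. For (iii), a large child is either $X\setminus Z$ or a set $B_i\cap Z'$ with $(A_i,B_i)$ thin. In both cases it has at most $3|X|/4$ vertices. A thin pair satisfies $|B_i\cap Z'|\le|A_i\cap Z'|+|A_i|/\lambda$. The total size of the large children is therefore at most
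\[
 |X\setminus Z|+|Z'|+|X|/\lambda\le(1+3/\lambda)|X|.\qedhere
\]
\end{proof}

\section{Shortest paths}\label{sec:sssp}

\begin{theorem}[One scaling step]\label{thm:step}
Given a level-$0$ packing and a threshold $\theta$, a scaling step can be performed deterministically in $\OO(n\Delta\lambda^4/\log n)$ time. If it returns a potential, the values are multiples of $1/64$ in $[-n,n]$.
\end{theorem}

\begin{theorem}[Estimation]\label{thm:estimate}
Let $\ell\ge0$ consist of dyadic numbers of $\OO(1)$ words each, and let $0<\varepsilon<1$ be such that $\log(1/\varepsilon)$ bits fit in $\OO(1)$ words. An $\varepsilon$-estimate for $\ell$ can be computed deterministically in time
\[
 \OO\big(n\Delta\lambda^4(1+\log(1/\varepsilon)/\log n)\big).
\]
\end{theorem}

\subsection{Algorithm}

A scaling step builds the two compressed graphs and calls $\Solve(V)$. It ends as soon as any call finds a negative $g$-cycle.

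\begin{quote}\small
\textbf{Algorithm 2.} $\Solve(X)$.
\begin{enumerate}[label=\arabic*.]
\item If $|X|\le k$, list $G[X]$ and add a source with a zero-weight edge to every vertex. Apply Lemma~\ref{lem:duong} to the integer weights $64c$. Return the cycle, or the distances divided by $64$.
\item Construct a schedule by Theorem~\ref{thm:decomp}, and call $\Solve$ on each distinct nonempty child.
\item Merge by Theorem~\ref{thm:merge}. If the schedule is for the reverse graph, negate the potentials before and after the merge, and reverse any cycle found.
\end{enumerate}
\end{quote}

The procedure $\Refine_j$ computes an $\varepsilon_j$-estimate for lengths $\ell\ge0$. It is given only the level-$j$ packing of $\tilde\ell=\rd_j\circ\,\ell$.

\begin{quote}\small
\textbf{Algorithm 3.} $\Refine_j$.
\begin{enumerate}[label=\arabic*.]
\item If $j=0$, run a scaling step on $\tilde\ell$ for each of the $64$ thresholds.
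\begin{enumerate}[label=(\alph*)]
\item If none finds a cycle, let $x=1$ and let $\psi$ be the potential for $\theta=1$.
\item Otherwise, let $x$ be the least threshold that gave a cycle, and keep that cycle. Let $\psi$ be the potential for $\theta=x-1/64$, or zero if $x=1/64$.
\end{enumerate}
\item If $j>0$, call $\Refine_{j-1}$ on $\tilde\ell$, and then on the residual lengths of the resulting estimate. Prepare both packings by Theorem~\ref{thm:repack}. Combine the two estimates into $(x,\psi)$ by Lemma~\ref{lem:compose}.
\item Convert $(x,\psi)$ by Lemma~\ref{lem:round} and return the result.
\end{enumerate}
\end{quote}

\subsection{Correctness}

We prove that $\Solve$ is correct by induction on $|X|$. In step 1, the distances form a valid $c$-potential, and a negative $c$-cycle is also negative for $g\le c$. For a large set $X$, every child is smaller than $X$, so the recursive calls supply the potentials that Theorem~\ref{thm:merge} requires.

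Up to sign, each value of a returned potential is the $c$-weight of a walk and is at most zero. Since the potential is valid, $G[X]$ has no negative $c$-cycle, so this weight is at least $-n$. It is a multiple of $1/64$ because all $c$-weights are.

Now consider $\Refine_j$. For $j=0$, a step with threshold $\theta$ gives a cycle of mean length less than $\theta$ or a potential with $\tilde\ell_\psi\ge\theta-1/64$. So in step 1 we have $\tilde\ell_\psi\ge x-1/32$, and $(x,\psi)$ is a $\gamma_0$-estimate for $\tilde\ell$. For $j>0$, induction and Lemma~\ref{lem:compose} show that $(x,\psi)$ is an estimate for $\tilde\ell$ with error $\varepsilon_{j-1}^2=\gamma_j$. In both cases, Lemma~\ref{lem:round} gives an $\varepsilon_j$-estimate for $\ell$.

It remains to check the number sizes required by Theorem~\ref{thm:repack}. A potential returned at level $j$ consists of multiples of $\gamma_j$. If $M_j$ bounds its magnitude, we may take $M_0=n+1$ and $M_j=(1+\varepsilon_{j-1})M_{j-1}+\gamma_j$, so $M_j=\OO(n)$. The number $x\in[0,1]$ is a multiple of $2^{-6}\varepsilon_0\cdots\varepsilon_{j-1}$. Since $2^j=\OO(\log n)$, all these numbers have $\OO(\log n)$ bits.

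\subsection{Running time}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
Consider a call on a large set $X$. Its decomposition takes $\OO(\lambda|X|D)$ time, and its merge takes $\OO(\lambda^2|X|D)$ time. By Lemmas~\ref{lem:duong} and~\ref{lem:search}(i), a child $Y$ that is not large is solved in $\OO(|Y|^2\log^3n)=\OO(\omega(Y))$ time. These children together take $\OO(\omega(\calS))=\OO(|X|D)$ time, which we charge to $X$.

Large sets shrink by a factor of $3/4$ at each level, so the recursion has depth $\OO(\log(n/k))=\OO(\lambda)$. The large sets at any one depth have total size at most $(1+3/\lambda)^{\OO(\lambda)}n=\OO(n)$. The total time is therefore $\OO(nD\lambda^3)=\OO(n\Delta\lambda^4/\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:estimate}]
One call to $\Refine_J$ makes $2^{J-j}$ calls at level $j$. It performs $\OO(2^J)=\OO(\log n)$ scaling steps, which take $\OO(n\Delta\lambda^4)$ time. By Theorem~\ref{thm:repack}, preparing the packings takes time
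\[
 \OO\!\left(\sum_{j<J}2^{J-j}\cdot\frac{n\Delta(2^j+\lambda)}{\log n}\right)
 =\OO(n\Delta(J+\lambda))=\OO(n\Delta\lambda).
\]
The remaining work in each call is $\OO(n)$.

Start from the $1$-estimate $(1,0)$ and repeat the following. Compute the residual lengths explicitly and form their level-$J$ packing. This takes $\OO(n\Delta\lambda)$ time, using binary search for the exponent of each length. Then call $\Refine_J$ and apply Lemma~\ref{lem:compose}. Each repetition multiplies the error by $\varepsilon_J\le n^{-1/400}$, so $\OO(1+\log(1/\varepsilon)/\log n)$ repetitions suffice. Each adds $\OO(\log n)$ fractional bits to the estimate, so all numbers occupy $\OO(1)$ words.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L=\log(n^2\log n/m)$. If $L>(\log n)^{3/4}$, use Lemma~\ref{lem:duong}. When $m\ge n\log\log n$, its running time is within the stated bound because $L^4>\log^3n$. For smaller $m$, the same holds because $L=\Omega(\log n)$ and $m\ge n$.

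Otherwise, let $\Delta_0=\lceil m/n\rceil$. Replace each vertex $v$ that has more than $\Delta_0$ incident edges by a zero-weight cycle of $\lceil\deg(v)/\Delta_0\rceil$ copies. Give each copy at most $\Delta_0$ of the edges incident to $v$. The new graph is simple, has at most $3n$ vertices, and has in-degrees and out-degrees at most $\Delta=\Delta_0+1$. Distances are unchanged, and a negative cycle projects to a negative closed walk of $G$. We now write $n$ for the new number of vertices. Then $n\Delta=\OO(m)$ and $\lambda=L+\OO(1)$, so \eqref{eq:lambda} holds.

Let $w$ denote the weights, and round $W$ up to a power of two. Apply Theorem~\ref{thm:estimate} to $\ell=(w+W)/W$ with $\varepsilon=1/(2\bar nW)$, obtaining $(x,\phi)$. If $x<1$, the accompanying cycle has negative $w$-weight.

If $x=1$, then $W\phi$ is a valid potential for $w+1/(2\bar n)$. Every cycle then has $w$-weight greater than $-1$, and hence nonnegative. Run Dijkstra's algorithm with the weights $w+1/(2\bar n)$. The added term contributes less than $1$ to any simple path, and $w$ is integral, so the resulting tree is a shortest-path tree for $w$. The total time is $\OO(mL^4\log(nW)/\log n)$.

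Finally, with $K=n^2/m$ for the original graph, we have $mL^4=n^2(\log K+\log\log n)^4/K=\OO(n^2(\log\log n)^4)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Take $\Delta=n$, so that $\lambda=\lceil\log\log n\rceil$, and round $W$ up to a power of two. Apply Theorem~\ref{thm:estimate} to $\ell=(w+W)/(4W)$ with $\varepsilon=1/(8n^2W)$. These lengths lie in $[0,1/2]$.

If $G$ has a cycle, let $\mu$ be its minimum mean $\ell$-length. Summing $\ell_\phi\ge x-\varepsilon$ around an optimal cycle gives $x\le\mu+\varepsilon<1$. The estimate therefore includes a cycle of mean length at most $\mu+\varepsilon$. Its mean $w$-weight is within $4W\varepsilon<1/n^2$ of the minimum. Distinct cycle means of integer weights differ by at least $1/n^2$, so this cycle is optimal. If the estimate has $x=1$, then $G$ is acyclic.
\end{proof}

\begin{thebibliography}{ADKF70}\small
\bibitem[ADKF70]{ADKF70} V.~L. Arlazarov, E.~A. Dinic, M.~A. Kronrod, and I.~A. Farad\v{z}ev. On economical construction of the transitive closure of an oriented graph. \emph{Soviet Mathematics Doklady}, 11, 1970.
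\bibitem[BCF23]{BCF23} K. Bringmann, A. Cassis, and N. Fischer. Negative-weight single-source shortest paths in near-linear time: Now faster! In \emph{FOCS}, 2023.
\bibitem[BNW22]{BNW22} A. Bernstein, D. Nanongkai, and C. Wulff-Nilsen. Negative-weight single-source shortest paths in near-linear time. In \emph{FOCS}, 2022.
\bibitem[CM96]{CM96} J. Cheriyan and K. Mehlhorn. Algorithms for dense graphs and networks on the random access computer. \emph{Algorithmica}, 15, 1996.
\bibitem[Dij59]{Dij59} E.~W. Dijkstra. A note on two problems in connexion with graphs. \emph{Numerische Mathematik}, 1, 1959.
\bibitem[Duo26]{Duo26} K. Duong. Size-sensitive padded decompositions for faster deterministic negative-weight shortest paths. arXiv:2609.05590, 2026.
\bibitem[Fin24]{Fin24} J.~T. Fineman. Single-source shortest paths with negative real weights in $\tilde O(mn^{8/9})$ time. In \emph{STOC}, 2024.
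\bibitem[FM95]{FM95} T. Feder and R. Motwani. Clique partitions, graph compression and speeding-up algorithms. \emph{Journal of Computer and System Sciences}, 51, 1995.
\bibitem[FT87]{FT87} M.~L. Fredman and R.~E. Tarjan. Fibonacci heaps and their uses in improved network optimization algorithms. \emph{Journal of the ACM}, 34, 1987.
\bibitem[Gab85]{Gab85} H.~N. Gabow. Scaling algorithms for network problems. \emph{Journal of Computer and System Sciences}, 31, 1985.
\bibitem[Gol95]{Gol95} A.~V. Goldberg. Scaling algorithms for the shortest paths problem. \emph{SIAM Journal on Computing}, 24, 1995.
\bibitem[HJS26]{HJS26} B. Haeupler, Y. Jiang, and T. Saranurak. Deterministic negative-weight shortest paths in nearly linear time via path covers. arXiv:2511.08551.
\bibitem[HLLZ26]{HLLZ26} I.~M. Hair, G.~Z. Li, J. Li, and J. Zhang. Bellman-Ford in almost-linear time. arXiv:2607.19346, 2026.
\bibitem[Kar78]{Kar78} R.~M. Karp. A characterization of the minimum cycle mean in a digraph. \emph{Discrete Mathematics}, 23, 1978.
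\bibitem[KS26]{KS26} S. Khanna and J. Song. An $n^{2+o(1)}$ time algorithm for single-source negative weight shortest paths. arXiv:2602.16638, 2026.
\bibitem[Li26]{Li26} J. Li. Deterministic padded decompositions and negative-weight shortest paths. 2026.
\bibitem[LLZ26]{LLZ26} G.~Z. Li, J. Li, and J. Zhang. Bellman-Ford in almost-linear time for dense graphs. arXiv:2602.16153, 2026.
\bibitem[LMR26]{LMR26} J. Li, C. Mowry, and S. Rao. Faster negative-weight shortest paths and directed low-diameter decompositions. In \emph{SODA}, 2026.
\bibitem[OA92]{OA92} J.~B. Orlin and R.~K. Ahuja. New scaling algorithms for the assignment and minimum mean cycle problems. \emph{Mathematical Programming}, 54, 1992.
\bibitem[Sch71]{Sch71} A. Sch\"onhage. Schnelle Berechnung von Kettenbruchentwicklungen. \emph{Acta Informatica}, 1, 1971.
\bibitem[Sey95]{Sey95} P.~D. Seymour. Packing directed circuits fractionally. \emph{Combinatorica}, 15, 1995.
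\end{thebibliography}

\end{document}
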